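\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}

\begin{document}
\title[Wandering intervals from Galois conjugates]{Affine and $\mathcal C^{1+BV}$ Interval Exchange Transformations with Wandering Intervals,\\ from Galois conjugates of the expansion factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carrand proved that every self-similar interval exchange transformation is a factor of a $\mathcal C^1$ generalized one with wandering intervals. We show that the possible gain of regularity is governed by the arithmetic of the expansion factor $\lambda$. If $\lambda$ is neither quadratic nor a Salem number, the map can be chosen affine. This removes the unique representation hypothesis from the theorem of Cobo, Guti\'errez-Romo and Maass on non-real conjugates. If $\lambda$ is a Salem number, there may be no affine example, but there is always a $\mathcal C^1$ one whose derivative has bounded variation. The quadratic case is a true exception: in every genus we give a self-similar interval exchange, hyperbolic on homology, for which Denjoy's theorem holds.
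\end{abstract}
\maketitle

\section{Introduction}

A circle diffeomorphism with irrational rotation number has no wandering interval when the logarithm of its derivative has bounded variation, whereas it may have one when its derivative is only H\"older continuous. Both facts go back to Denjoy \cite{Den,Her}. On surfaces of higher genus, rotations are replaced by interval exchange transformations (IET). Diffeomorphisms are replaced by generalized interval exchange transformations (GIET), whose finitely many branches are increasing homeomorphisms. We consider \emph{self-similar} IET, that is, periodic points of the Rauzy--Veech induction. These are first return maps of the foliations of pseudo-Anosov maps \cite{Vee}. We write $M$ for the matrix of a period. Its Perron--Frobenius eigenvalue $\lambda$ is the \emph{expansion factor}.

In higher genus, even affine GIET can have wandering intervals. This was found by Levitt \cite{Lev}, then by Camelier and Gutierrez \cite{CG} over a self-similar IET. Marmi, Moussa and Yoccoz \cite{MMY} obtained such maps over almost every IET of genus at least two, a statement which says nothing about the countably many self-similar ones. For these, Bressaud, Hubert and Maass \cite{BHM} built an affine example when $\lambda$ has another real Galois conjugate larger than $1$. Cobo, Guti\'errez-Romo and Maass \cite{CGM,CGM2} treated non-real eigenvalues, assuming a \emph{unique representation property} of certain fractal sets. They checked it for the cubic Arnoux--Yoccoz map, and left open whether it follows from an algebraic condition. The result covering all self-similar IET is due to Carrand \cite[Theorem 1.1]{Car}, who used derived from pseudo-Anosov maps to produce examples of class $\mathcal C^1$.

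Our main result is the following. The regularity of a GIET is that of its branches on closed intervals, and derivatives are required to be positive. A Salem number is an algebraic integer $\lambda>1$ of degree at least $4$ whose other conjugates are $\lambda^{-1}$ and numbers of modulus one.

\begin{theorem}\label{thm:main}
Let $T_0$ be a self-similar IET with expansion factor $\lambda$. There is a GIET $T$, with the same combinatorial data and semi-conjugated to $T_0$, such that
\begin{enumerate}[label=(\roman*)]
\item all forward and backward orbits of $T$ have the same limit set $\Omega$, which is a Cantor set,
\item $T$ is uniquely ergodic, and its invariant measure has support $\Omega$,
\item $T$ has wandering intervals.
\end{enumerate}
Moreover, $T$ can be chosen
\begin{enumerate}[label=(\alph*)]
\item affine, if $\lambda$ is neither quadratic nor a Salem number;
\item of class $\mathcal C^1$ with a derivative of bounded variation, if $\lambda$ is not quadratic;
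\item in all cases, of class $\mathcal C^{1+\alpha}$ for every $\alpha<1$, with any given finite positive number of orbits of maximal wandering intervals.
\end{enumerate}
\end{theorem}

Part (c) is Denjoy's classical construction, and we include it to complete the picture. Part (b) follows from (a) and Theorem~\ref{thm:salem}. Part (a) follows from Lemma~\ref{lem:conj} and the next statement, whose real case is essentially \cite{BHM}. Its non-real case is \cite[Theorem B]{CGM} without the unique representation property.

\begin{theorem}\label{thm:affine}
Let $\beta\neq\lambda$ be a Galois conjugate of $\lambda$ or of $\lambda^{-1}$, with $|\beta|>1$. Let $w$ be the eigenvector of $M$ for $\beta$ defined in Section~\ref{sect:conj}. For every real $z\ne0$ if $\beta$ is real, and for almost every $z\in\C$ otherwise, there is an affine GIET semi-conjugated to $T_0$ which satisfies (i)--(iii) and whose slopes are the numbers $\exp\Re(zw_a)$.
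\end{theorem}

None of the exceptions in Theorem~\ref{thm:main} can be removed. A Salem expansion factor can rule out affine examples (Proposition~\ref{prop:noaffine}). One might still expect that a second expanding eigenvalue of $M$ always produces wandering intervals. This is false.

\begin{theorem}\label{thm:denjoy}
For every $g\geqslant2$ there is a self-similar IET $T_0$ on $2g$ intervals, of genus $g$ and with quadratic expansion factor, such that
\begin{enumerate}[label=(\roman*)]
\item $M$ has $g$ eigenvalues in $(1,\infty)$ and $g$ eigenvalues in $(0,1)$,
\item if a GIET $T$ is semi-conjugated to $T_0$, has absolutely continuous branches, and $\log DT$ has bounded variation, then $T$ has no wandering interval.
\end{enumerate}
\end{theorem}

Thus Carrand's $\mathcal C^1$ statement holds in class $\mathcal C^r$ for all $r<2$, and fails in class $\mathcal C^2$ in every genus. Expanding slopes without wandering intervals were considered in \cite{CGM2} for exceptional complex eigenvectors. In Theorem~\ref{thm:denjoy}, all slopes and all smooth non-linear maps are excluded. Our constructions do not provide the renormalized flow and the SRB measure of \cite{Car}.

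\subsection{Organisation of the paper}
Section~\ref{sect:setting} recalls the method of \cite{CG}, which reduces the problem to finding an orbit along which the exponentials of the Birkhoff sums are summable. Section~\ref{sect:transc} proves a transcendence criterion. In Section~\ref{sect:affine} we prove Theorem~\ref{thm:affine}. As in \cite{BHM,CGM}, the orbit is one which maximizes the Birkhoff sums, and the difficulty is to rule out competitors that come too close to the maximum. A counting argument and the transcendence criterion do this. Section~\ref{sect:salem} deals with Salem numbers, for which the growth of Birkhoff sums has to be created by the non-linear part of the map. Theorem~\ref{thm:denjoy} is proved in Section~\ref{sect:denjoy}, and the last section lists what remains open.

\section{Towers, conjugate eigenvectors and blown-up orbits}\label{sect:setting}

In this section we fix the notation, construct the eigenvectors used later, and explain how to blow up an orbit.

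\subsection{Towers and paths}
The map $T_0:[0,1)\to[0,1)$ is the translation by $\delta_a$ on the interval $I_a$, $a\in\A$, and $d=\#\A$. Its first return map to $[0,\lambda^{-1})$ is a rescaled copy of $T_0$. The itinerary of $\lambda^{-1}I_a$ until its return is a word $\sigma(a)$. The substitution $\sigma$ is primitive, and $T_0$ has no connection and is uniquely ergodic \cite{Vee,Yoc}. A \emph{factor} is a subword of some $\sigma^n(a)$. We regard $v\in\C^\A$ both as a step function and as an additive function on words, so that $(Mv)_a=v(\sigma(a))$. We are free to replace $\sigma$ by a power.

The \emph{tower} $a$ of level $n$ consists of the \emph{floors} $T_0^i(\lambda^{-n}I_a)$, $0\leqslant i<|\sigma^n(a)|$. Let $G$ map each floor of the tower $a$ of level one affinely onto $I_a$. Then $G^n$ does the same at level $n$. Put $\cS\psi(s)=\sum_{Gt=s}\psi(t)$, so that $\cS^n\psi$ is the sum of $\psi$ along the towers of level $n$. On step functions, $\cS=M$.

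An \emph{edge} $e$ from $a$ to $b$ is a floor of the tower $a$ of level one contained in $I_b$. It corresponds to an occurrence of $b$ in $\sigma(a)$, and $p_e$ denotes the prefix before this occurrence. Paths of length $n$ from $a$ to $b$ correspond to floors of the tower $a$ of level $n$ contained in $I_b$.

We allow one-sided points $t^\pm$, on which $T_0$ acts by one-sided limits. All their half-orbits are equidistributed. A point $x$ has an \emph{ascending path} $(e_n)_{n\geqslant1}$, where $e_n$ is the floor containing $G^{n-1}x$ and goes from $a_n$ to $a_{n-1}$. Every such sequence is the path of a one-sided point. The \emph{class} of $x$ is the union over $n$ of the orbit segments through $x$ which cross one tower of level $n$ from bottom to top. An orbit consists of one or two classes. The class of $x$ is its whole orbit unless the $e_n$ are eventually all bottom floors or all top floors. If $x'=T_0^kx$ with $k\in\Z$, we write $\psi[x,x']=S_k\psi(x)$ for the Birkhoff cocycle.

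A GIET $T$ with intervals $I_a'$ is \emph{semi-conjugated} to $T_0$ if there is a continuous non-decreasing surjection $h$ of $[0,1]$ with $h(\overline{I'_a})=\overline{I_a}$ and $h\circ T=h+\delta_a$ on $I_a'$. This is the relation $h\circ T=T_0\circ h$, with $T_0$ read as a one-sided limit at its discontinuities. As $T_0$ has no connection, a sequence $h(T^ky)$ follows $T_0$ for all but finitely many $k$. An open interval is \emph{wandering} if its iterates are pairwise disjoint.

\subsection{Conjugate eigenvectors}\label{sect:conj}
The length vector $\ell$ satisfies $\ell M=\lambda\ell$, and self-similarity gives $M\delta=\lambda^{-1}\delta$. In particular $\lambda$ is an algebraic unit. Let $H>0$ satisfy $MH=\lambda H$. Since $\lambda$ is a simple eigenvalue, $\ell$, $\delta$ and a suitable multiple of $H$ have entries in $\Q(\lambda)$.

Let $\iota:\Q(\lambda)\to\C$ be an embedding. Then $\iota(H)$ is an eigenvector for $\iota(\lambda)$, and $\iota(\delta)$ is one for $\iota(\lambda^{-1})$. In Theorem~\ref{thm:affine} we take $w=\iota(H)$ if $\beta$ is conjugate to $\lambda$, and $w=\iota(\delta)$ otherwise. For a non-empty factor $u$ we have $H(u)>0$, and $\delta(u)\neq0$ because $T_0$ has no periodic point. So for both kinds of eigenvectors, as in \cite{BHM},
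\begin{equation}\label{eq:sep}
w(u)\neq0\quad\text{for every non-empty factor }u.
\end{equation}

\begin{lemma}\label{lem:conj}
A non-real conjugate of $\lambda^{\pm1}$ has no real power. If $\lambda$ is neither quadratic nor a Salem number, then $\lambda$ or $\lambda^{-1}$ has a conjugate $\beta\neq\lambda$ with $|\beta|>1$.
\end{lemma}

\begin{proof}
A relation $\beta^k=\bar\beta^k$ with $\beta\ne\bar\beta$ would give, by conjugation, a conjugate $\mu\neq\lambda$ of $\lambda$ with $\mu^k=\lambda^k$. This contradicts the Perron--Frobenius theorem. If there is no $\beta$ as in the second claim, every conjugate $\mu\neq\lambda^{\pm1}$ of $\lambda$ satisfies $|\mu|\leqslant1$ and $|\mu^{-1}|\leqslant1$. Since $\lambda$ is a unit, $\lambda^{-1}$ is then a conjugate, and $\lambda$ is quadratic or a Salem number.
\end{proof}

\subsection{Blowing up an orbit}
Let $O$ be a finite union of orbits of one-sided points, all of the same sign, and let $L:O\to(0,\infty)$ have sum $1$. Put $J_x=[s_x,s_x+L(x))$, where $s_x=\sum_{x'<x}L(x')$. These intervals are disjoint and have full measure in $[0,1)$. As $O$ is dense, the rule $h(J_x)=x$ extends to a continuous non-decreasing surjection $h$.

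The $J_x$ with $x\in I_a$ fill an interval $I_a'$ up to a null set. The corresponding $J_{T_0x}$ fill another interval, in the same order. Given diffeomorphisms $J_x\to J_{T_0x}$, we integrate their derivatives on each $I_a'$. This gives a GIET $T$ which extends them and is semi-conjugated to $T_0$ by $h$.

This map satisfies (i)--(iii) of Theorem~\ref{thm:main}. Indeed, the interiors of the $J_x$ are wandering. The measure $dh$ is invariant and non-atomic, and its support $\Omega$ is a Cantor set whose gaps are the $J_x$. Every $T$-orbit projects to a one-sided orbit of $T_0$, so both of its halves equidistribute towards $dh$. This gives (ii). It also gives (i), because an orbit visits each gap at most once.

\begin{lemma}\label{lem:blow}
Let $\psi$ be uniformly continuous on each $I_a$. If $\sum_{k\in\Z}\exp S_k\psi(x)<\infty$ for some one-sided point $x$, then there is a GIET $T$ semi-conjugated to $T_0$, satisfying (i)--(iii), with $\log DT=\psi\circ h$ on each $I_a'$.
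\end{lemma}

\begin{proof}
Take $L(T_0^kx)$ proportional to $\exp S_k\psi(x)$, and affine maps between the gaps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Choose the required number of orbits. Give the $k$-th point of each a length $L_k$ proportional to $(|k|+10)^{-1}\log^{-2}(|k|+10)$. Let $\chi$ be smooth and supported in $(0,1)$, with integral $1$ and $0\leqslant\chi\leqslant2$. On a gap $J_x$ of index $k$, prescribe the positive derivative
\[1+(L_{k+1}/L_k-1)\,\chi\big((t-s_x)/L_k\big).\]
For each $\alpha<1$ we have $|L_{k+1}/L_k-1|\leqslant C_\alpha L_k^\alpha$. So this function, extended by $1$ outside the gaps, is $\alpha$-H\"older.
\end{proof}

\section{A transcendence criterion}\label{sect:transc}

This section is independent of the others. Series whose digits code a rotation were studied with Mahler's method by Loxton and van der Poorten \cite{LvdP}, and with the Subspace Theorem by Luca, Ouaknine and Worrell \cite{LOW}. We need digits which code a finite extension of a rotation. The proof below is a form of Mahler's method. The use of Liouville's inequality along a sequence of points, and of regular field extensions, is inspired by Adamczewski and Faverjon \cite{AF}.

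Let $\theta$ be irrational, and let $q_k$ be the denominators of its convergents.

\begin{proposition}\label{prop:transc}
Let $\beta$ be an algebraic unit with $|\beta|>1$, and let $(d_n)_{n\geqslant1}$ take finitely many values in $K=\Q(\beta)$. Assume that there is $D$ such that, for every large $k$, the sequence $(d_n)$ is a concatenation of words taken from a set of $D$ words, each of length $q_k$ or $q_k+q_{k-1}$. Put $\Xi_n=\sum_{j\geqslant1}d_{n+j}\beta^{-j}$. If $\Xi_0\in K$, then $\Xi_n=\Xi_{n'}$ for some pairs $n<n'$ with $n'$ arbitrarily large.
\end{proposition}

\subsection{A valued field}
Fix a non-principal ultrafilter on the indices $k$. Limits, and the words ``almost all $k$'', refer to it. For a complex sequence $x=(x_k)$ put $\|x\|=\lim|x_k|^{1/q_k}$. The sequences of finite norm, modulo those of norm zero, form a field with a non-archimedean absolute value. Let $\mathcal K$ be its completion. Non-zero constants have norm $1$.

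Let $\tau_1=(\beta^{-q_k})_k$ and $\tau_2=(\beta^{-q_k-q_{k-1}})_k$. Number the $D$ words for each $k$, and let $W_i\in\mathcal K$ be the sequence of the sums $\sum_j b_j\beta^{-j}$, where $b_1b_2\cdots$ is the $i$-th word. Then $\|\tau_i\|\leqslant|\beta|^{-1}$ and $\|W_i\|\leqslant1$. The $k$-th terms of these sequences lie in $K$, have bounded denominators, and have conjugates of size $e^{O(q_k)}$. Taking norms from $K$ to $\Q$ gives a constant $C$ such that, for every polynomial $P$ over $K$,
\begin{equation}\label{eq:liouville}
\text{either $P(\tau,W)_k=0$ for almost all $k$,}\quad\text{or}\quad\|P(\tau,W)\|\geqslant e^{-C\deg P}.
\end{equation}

The elements $\tau_1,\tau_2$ are algebraically independent over $\Q$. To see this, suppose that $aq_k+bq_{k-1}=c$ for fixed integers $a,b,c$ and infinitely many $k$. Then $c\theta$ is arbitrarily close to integers, so $c=0$. Then $q_k$ divides $b$, so $a=b=0$. Hence, for large $k$, one monomial dominates in any non-zero polynomial in $\tau$, and \eqref{eq:liouville} applies.

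Let $F=K(\tau,W)$. Choose among the $W_i$ a transcendence basis $u=(u_1,\dots,u_r)$ of $F$ over $\Q(\tau)$. Let $t=(t_1,t_2)$ and $U=(U_1,\dots,U_r)$ be indeterminates.

\begin{lemma}\label{lem:free}
The evaluation map $\Q[[t]][U]\to\mathcal K$ at $(\tau,u)$ is injective.
\end{lemma}

\begin{proof}
Let $Q\neq0$ be in the kernel. Let $\mu$ be its degree in $U$, and $\nu$ its order with respect to $\mathfrak m=(t_1,t_2)$. Let $\mathcal V(A,N)$ be the space of polynomials of degree at most $A$ in $U$ over $\Q[[t]]/\mathfrak m^N$. Its dimension is $\binom{N+1}2\binom{A+r}r$.

Fix an integer $B>C/\log|\beta|$. Multiplication by $Q$ embeds $\mathcal V(A-\mu,BA-\nu)$ into $\mathcal V(A,BA)$, and the cokernel has dimension $O(A^{r+1})$ as $A\to\infty$. The space of polynomials in $(t,U)$ of degree at most $A$ has dimension $\binom{A+r+2}{r+2}$. So for large $A$ one of them, $P\ne0$, is a multiple of $Q$ modulo $\mathfrak m^{BA}$. It follows that $\|P(\tau,u)\|\leqslant|\beta|^{-BA}<e^{-CA}$. But $P(\tau,u)\neq0$, which contradicts \eqref{eq:liouville}.
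\end{proof}

\begin{lemma}\label{lem:regular}
Let $f_1,\dots,f_D\in\Z[[t]]$ have coefficients $0$ or $1$. Then $\Q(t)$ is algebraically closed in $\Q(t,f_1,\dots,f_D)$.
\end{lemma}

\begin{proof}
Let $g$ be an algebraic element of this field. After multiplying by a polynomial, we may assume that $g$ is integral over $\Z[t]$. As $\Z[[t]]$ is integrally closed, $g\in\Z[[t]]$. Moreover $g$ is a quotient of holomorphic functions on the open unit bidisc, and its monic equation shows that it is bounded there. So it is holomorphic and bounded on the bidisc. By Parseval's formula its integer coefficients are square-summable, and $g$ is a polynomial.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:transc}}
For each $j\geqslant0$, the $(j+1)$-th word of the concatenation has the same number $i_j$ for almost all $k$. Also, each word has the same one of the two lengths for almost all $k$. Let $X_j\in\mathcal K$ be the sequence of the numbers $\Xi_n$, where $n$ is the total length of the first $j$ words. There are monomials $\tau^{m_j}$ of degree $j$, each dividing the next, such that
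\[
X_j=\sum_{l\geqslant j}W_{i_l}\tau^{m_l-m_j}.
\]
In particular $\Xi_0=\sum_iW_if_i(\tau)$, where $f_i=\sum_{j:\,i_j=i}t^{m_j}$.

By Lemma~\ref{lem:free}, $E=\Q(t,f_1,\dots,f_D)$ embeds in $\mathcal K$ and is free from $F$ over $\Q(\tau)$. By Lemma~\ref{lem:regular}, it is a regular extension of $\Q(\tau)$. A regular extension which is free from another extension is linearly disjoint from it \cite[VIII, Theorem 4.12]{Lang}.

Write $\Xi_0$ and the $W_i$ as combinations, with coefficients in $\Q[\tau]$, of finitely many elements of $F$ that are linearly independent over $\Q(\tau)$. These elements remain independent over $E$. So, for each of them, the corresponding coefficients $X',W_i'\in\Q[t]$ satisfy $X'=\sum_lW'_{i_l}t^{m_l}$ in $\Q[[t]]$. The corresponding coefficient of $X_j$ is
\[
\sum_{l\geqslant j}W'_{i_l}t^{m_l-m_j}=t^{-m_j}\Big(X'-\sum_{l<j}W'_{i_l}t^{m_l}\Big).
\]
Let $\mu$ bound the degrees of $X'$ and the $W_i'$. The left side is a power series, and all monomials on the right have total degree at most $\mu$. So this is a polynomial of degree at most $\mu$, determined by $i_j,\dots,i_{j+\mu}$.

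Hence the $X_j$ take finitely many values, and $X_j=X_{j'}$ for some $j<j'$. Since $\tau^{m_{j'}}(X_j-X_{j'})$ is a polynomial in $\tau$ and $W$ over $K$, \eqref{eq:liouville} shows that the $k$-th terms of $X_j$ and $X_{j'}$ agree for almost all $k$. This is the claim, with $n'\geqslant q_k$. \qed

\section{Affine maps from an expanding conjugate}\label{sect:affine}

Here we prove Theorem~\ref{thm:affine}. Put $\omega=\Re(zw)$. By Lemma~\ref{lem:blow}, we need an orbit along which $\exp S_k\omega$ is summable. The support functions used below, and the passage from transversality to summability, come from \cite{BHM,CGM}. What is new is that transversality is proved unconditionally, at those letters which matter.

\subsection{Optimal paths and the core}
Put $c(e)=w(p_e)$. For a finite or infinite path $\gamma=f_1f_2\cdots$, put $\pi(\gamma)=\sum_j\beta^{-j}c(f_j)$. If $\gamma$ has length $n$ and origin $a$, then $\beta^n\pi(\gamma)$ is the value of $w$ on the corresponding prefix of $\sigma^n(a)$. By \eqref{eq:sep}, two distinct paths of length $n$ with the same origin satisfy
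\begin{equation}\label{eq:pathsep}
\beta^n\big(\pi(\gamma')-\pi(\gamma)\big)=\pm w(u)\neq0
\end{equation}
for some non-empty factor $u$.

Let $m_a(z)$ be the maximum of $\Re(z\pi(\gamma))$ over infinite paths from $a$. The \emph{defect} of a path $\gamma$ of length $n$ from $a$ to $b$ is
\[
\Delta_\gamma(z)=m_a(z)-\Re(z\pi(\gamma))-m_b(\beta^{-n}z)\geqslant0 .
\]
It is continuous and positively homogeneous, and $\Delta_{\gamma\gamma'}(z)=\Delta_\gamma(z)+\Delta_{\gamma'}(\beta^{-n}z)$. We call $\gamma$ \emph{optimal} at $z$ if $\Delta_\gamma(z)=0$. Every letter is the origin of an optimal edge.

Let $x$ have ascending path $(e_n)$, and put $\gamma_n=e_n\cdots e_1$. Let $x'$ be the point of the same orbit segment of level $n$ whose floor is $\gamma'$. Then, uniformly in $n$,
\begin{equation}\label{eq:sums}
\omega[x,x']=\Delta_{\gamma_n}(\beta^nz)-\Delta_{\gamma'}(\beta^nz)+O(|z|).
\end{equation}

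\begin{lemma}\label{lem:sum}
Assume that $\Delta_{\gamma_n}(\beta^nz)$ is bounded. Let $(n_i)$ be increasing with bounded gaps. Assume that for large $i$ every path of length $n_{i+1}-n_i$ from $a_{n_{i+1}}$, other than $e_{n_{i+1}}\cdots e_{n_i+1}$, has defect at least $n_i^2$ at $\beta^{n_{i+1}}z$. Then $\exp\omega[x,x']$ is summable over the class of $x$.
\end{lemma}

\begin{proof}
The orbit segment of level $n_{i+1}$ has $O(\lambda^{n_i})$ points. By \eqref{eq:sums}, those outside the segment of level $n_i$ satisfy $\omega[x,x']\leqslant O(1)-n_i^2$.
\end{proof}

The \emph{core} $C(z)$ is the set of letters $a_0$ admitting an ascending path with $\Delta_{e_n}(\beta^nz)=0$ for all $n\geqslant1$. By compactness, $C(z)$ is not empty and each set $\{z:a\in C(z)\}$ is closed. The ends of the edges which start in $C(z)$ and are optimal at $z$ form exactly $C(z/\beta)$. We call $z$ \emph{simple} if these edges define a bijection $C(z)\to C(z/\beta)$.

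\begin{lemma}\label{lem:count}
Assume that, for every $n$, distinct paths of length $n$ which are optimal at $\beta^nz$ never have both the same origin and the same end. Then $\beta^nz$ is simple for all large $n$.
\end{lemma}

\begin{proof}
Let $P_n\leqslant d^2$ be the number of paths of length $n$ which start in $C(\beta^nz)$ and are optimal at $\beta^nz$. Each letter of $C(\beta^{n-1}z)$ receives at least one optimal edge from $C(\beta^nz)$. Hence $P_n\geqslant P_{n-1}$, with equality only if each receives exactly one. This is the case for large $n$. The number of these edges is then $\#C(\beta^{n-1}z)$, and it is at least $\#C(\beta^nz)$. So $\#C(\beta^nz)$ is eventually constant, and from then on exactly one such edge leaves each letter of the core.
\end{proof}

\subsection{Real conjugates}
Passing to $\sigma^2$, we assume $\beta>1$. The hypothesis of Lemma~\ref{lem:count} follows from \eqref{eq:pathsep}. By homogeneity, $z$ itself is simple.

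The entries of $\omega$ are non-zero and $\ell\cdot\omega=0$, so there is a factor $bb'$ with $\omega_b>0>\omega_{b'}$. The maximum of $\omega$ over the prefixes of $\sigma^n(bb')$ exceeds the values at both ends by at least a constant times $\beta^n$. It is therefore attained far from both ends. In the limit we get a one-sided point $x$ with $S_k\omega(x)\leqslant0$ for all $k\in\Z$.

Consider any point of this orbit, with ascending path $(e_n)$. Applying \eqref{eq:sums} to an optimal $\gamma'$ shows that $\Delta_{\gamma_n}(\beta^nz)$ is bounded. Since $\Delta_{e_n}(\beta^nz)=\beta^n\Delta_{e_n}(z)$, the edge $e_n$ is optimal and $a_n\in C(z)$ for large $n$. As $z$ is simple, the other edges from $a_n$ have defect at least a constant times $\beta^n$ at $\beta^nz$. So Lemma~\ref{lem:sum} applies to each of the at most two classes of the orbit. This proves Theorem~\ref{thm:affine} for real $\beta$.

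\subsection{The core of a non-real conjugate}
From now on $\beta$ is not real, and directions $z$ belong to the unit circle. By Lemma~\ref{lem:conj}, $Rz=z|\beta|/\beta$ is an irrational rotation. Let $\theta$ be its rotation number. Call $z$ \emph{generic} if its $R$-orbit avoids the boundaries of the finitely many closed sets $\{\Delta_e=0\}$ and $\{z:a\in C(z)\}$. By Baire's theorem, generic points are dense.

\begin{lemma}\label{lem:generic}
Every generic point is simple.
\end{lemma}

\begin{proof}
A finite path which is optimal at a generic point is optimal on an arc around it. If two such paths have the same length, origin and end, then $\Re(z(\pi(\gamma')-\pi(\gamma)))$ vanishes on an arc, and $\gamma=\gamma'$ by \eqref{eq:pathsep}. By Lemma~\ref{lem:count}, if $z$ is generic then $R^{-n}z$ is simple for large $n$. These points come arbitrarily close to $z$, and simplicity is locally constant at $z$.
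\end{proof}

Fix an open arc $V$, around a generic point, on which $C(z)$ is a constant set $C_*$. A \emph{family} of length $n$ is a collection of paths $(\gamma_a)_{a\in C_*}$ of length $n$, where $\gamma_a$ starts at $a$ and the ends form a permutation of $C_*$.

\begin{lemma}\label{lem:family}
For each $n$, finitely many points cut $V\cap R^{-n}V$ into arcs, on the closure of each of which all the paths of some family of length $n$ are optimal.
\end{lemma}

\begin{proof}
The total defect of a family is
\[
\sum_{a\in C_*}\big(m_a(z)-m_a(\beta^{-n}z)\big)-\Re\Big(z\sum_{a\in C_*}\pi(\gamma_a)\Big).
\]
The first sum does not depend on the family. So the families of least total defect maximize one of finitely many linear forms, and they change at only finitely many points. By Lemma~\ref{lem:generic}, the least total defect is zero at generic points of $V\cap R^{-n}V$. We conclude by continuity.
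\end{proof}

\subsection{Transversality}
We now show that a defect cannot touch zero tangentially.

\begin{proposition}\label{prop:transverse}
Let $z_0\in V\cap R^{-n}V$, and let $\gamma$ be a path of length $n$ starting in $C_*$. On each side of $z_0$ there is an arc ending at $z_0$ on which either $\Delta_\gamma\equiv0$, or $\Delta_\gamma(z)\geqslant c|z-z_0|$ for some $c>0$.
\end{proposition}

\begin{proof}
The two sides are symmetric, so we treat the right one. We may assume $\Delta_\gamma(z_0)=0$, and then the end $b$ of $\gamma$ lies in $C_*$. By Lemma~\ref{lem:family}, some path $\gamma'$ with the same origin and length, ending at $b'\in C_*$, is optimal on an arc to the right of $z_0$. We may assume $\gamma'\neq\gamma$.

Let $U\subset V$ be a half-open arc with left endpoint $z_1=R^nz_0$. By Lemma~\ref{lem:family}, a finite set $Z$ cuts $U$ into half-open arcs, on each of which the first return time to $U$ is constant and a family of that length is optimal. We include both endpoints of $U$ in $Z$. Concatenating these paths along the successive returns gives, for $z\in U$ and $a\in C_*$, an infinite optimal path $\Gamma(z,a)$. The function $\xi(z,a)=\pi(\Gamma(z,a))$ is right-continuous in $z$, and $m_a(z)=\Re(z\xi(z,a))$. By maximality at $z$ and at $z_1$,
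\[
0\leqslant m_a(z)-\Re(z\xi(z_1,a))\leqslant\Re\big((z-z_1)(\xi(z,a)-\xi(z_1,a))\big)=o(|z-z_1|).
\]
Put $\Theta(z)=\pi(\gamma'\,\Gamma(R^nz,b'))-\pi(\gamma\,\Gamma(R^nz,b))$. To the right of $z_0$ we get
\[
\Delta_\gamma(z)=\Delta_\gamma(z)-\Delta_{\gamma'}(z)=\Re(z\Theta(z))=\Re(z\Theta(z_0))+o(|z-z_0|).
\]
If $\Theta(z_0)\neq0$, the linear form $\Re(z\Theta(z_0))$ has a simple zero at $z_0$, and we are done. So assume $\Theta(z_0)=0$. We prove in three steps that $\Theta$ vanishes on an arc to the right of $z_0$.

\emph{Step 1: the transcendence criterion applies.} Let $f_j$ and $f_j'$ be the edges of $\Gamma(z_1,b)$ and $\Gamma(z_1,b')$. Put $d_j=c(f_j')-c(f_j)$, and define $\Xi_j$ as in Proposition~\ref{prop:transc}. Since $\Theta(z_0)=0$, \eqref{eq:pathsep} gives
\[\Xi_j=\pm w(u_j)\in\Q(\beta)\qquad(j\geqslant0)\]
for some factors $u_j$.

For large $k$, let $U_k\subset U$ be the half-open arc starting at $z_1$ whose normalized length is $\operatorname{dist}(q_{k-1}\theta,\Z)$. It splits into two arcs, with first return times $q_k$ and $q_k+q_{k-1}$. Their iterates before the return are disjoint, so each point of $Z$ cuts them at most once. Thus $U_k$ is a union of at most $\#Z+2$ arcs, on each of which the paths $\Gamma(z,a)$, stopped at the first return to $U_k$, do not depend on $z$. Hence $(d_j)$ satisfies the hypothesis of Proposition~\ref{prop:transc} with $D=(\#Z+2)d^2$. We obtain equalities $\Xi_j=\Xi_{j'}$ with $j<j'$ and $j'$ arbitrarily large.

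\emph{Step 2: the $\Xi_j$ take finitely many values.} We have $\Xi_j=\beta\Xi_{j-1}-d_j$. Let $\iota$ be an embedding of $\Q(\beta)$. If $|\iota\beta|<1$, then $\iota\Xi_j$ is bounded. If $|\iota\beta|>1$, then $|\iota\Xi_j|$ is either bounded or eventually strictly increasing to infinity, and Step 1 excludes the second case.

If $\beta$ is conjugate to $\lambda$, this shows that $H(u_j)$ is bounded, so there are finitely many $u_j$. Otherwise $\beta$ is conjugate to $\lambda^{-1}$ but not to $\lambda$. Its minimal polynomial is then not reciprocal, so it has no root of modulus one. All the conjugates of $\Xi_j$ are therefore bounded. So are their denominators, and the claim follows.

\emph{Step 3: conclusion.} The first return map to $U$, together with the permutations defined by the families, is an interval exchange of $U\times C_*^2$ without periodic points. Such a map splits into finitely many invariant unions of half-open intervals, in each of which every forward orbit is dense \cite[Section 14.5]{KH}. So the forward orbit of $(z_1,b,b')$ is dense in a right neighbourhood of this point. On this orbit, the right-continuous function $\xi(z,a')-\xi(z,a)$ of $(z,a,a')$ only takes values among the finitely many $\Xi_j$. It is therefore constant on a smaller right neighbourhood. Hence $\Theta\equiv0$ and $\Delta_\gamma\equiv0$ to the right of $z_0$.
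\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:affine}}
Fix a closed arc $V'\subset V$ with non-empty interior, and a bound $N$ for the return times to $V'$. By Proposition~\ref{prop:transverse} and compactness, there are a non-empty finite set $Z'$ and $c>0$ with the following property. If $n\leqslant N$, $z\in(V'\cap R^{-n}V')\smallsetminus Z'$, and $\gamma$ is a path of length $n$ starting in $C_*$, then either $\Delta_\gamma$ vanishes near $z$ or
\[\Delta_\gamma(z)\geqslant c\operatorname{dist}(z,Z').\]
By Lemma~\ref{lem:generic}, for a given origin and length, only one path can be of the first kind.

By the Borel--Cantelli lemma, almost every $z$ satisfies $\operatorname{dist}(R^{-n}z,Z')\geqslant n^{-2}$ for large $n$. Fix such a $z$, and an ascending path with $\Delta_{e_n}(\beta^nz)=0$ for all $n$. Then $a_n\in C(R^{-n}z)$. Let $n_i$ be the successive times at which $R^{-n}z\in V'$. The competing paths of Lemma~\ref{lem:sum} have defect at least $c|\beta|^{n_{i+1}}n_{i+1}^{-2}$. So that lemma applies to the point $x$ with path $(e_n)$, for $z$ and for all its positive multiples.

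It remains to check that the class of $x$ is its whole orbit. Otherwise $a_{n-1}$ would eventually be a fixed function of $a_n$, and $(e_n)$ would be eventually periodic. A closed path $\gamma$, at some letter $a$, would be optimal in a dense set of directions, hence in all. This gives $m_a(z)=\Re(z\pi(\gamma\gamma\cdots))$ for every $z$, so $\pi$ is constant on the infinite paths from $a$. But two distinct finite paths from $a$ with the same length and end can be continued in the same way, which contradicts \eqref{eq:pathsep}. \qed

\section{Salem expansion factors}\label{sect:salem}

We first recall why affine maps do not suffice for Salem numbers; compare \cite{Cobo,BBH}.

\begin{proposition}\label{prop:noaffine}
If $M$ is diagonalizable and $\lambda$ is its only eigenvalue of modulus larger than one, then no affine GIET semi-conjugated to $T_0$, with the same combinatorial data, has a wandering interval.
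\end{proposition}

\begin{proof}
Let $\omega$ be the vector of logarithms of the slopes. For almost every point of a wandering interval, $S_k\omega\to-\infty$ as $k\to\pm\infty$. Equidistribution forces $\ell\cdot\omega=0$, so $M^n\omega$ is bounded. Let $x$ be the projection of a point far along the forward orbit. For each $n$, the point $G^nx$ returns to its interval $I_a$ along a factor $u$ of bounded length. At the time $k=|\sigma^n(u)|$ we have $S_k\omega(x)=(M^n\omega)(u)$. This is bounded, a contradiction.
\end{proof}

This applies, for instance, to a power of the genus two pseudo-Anosov map whose expansion factor is the Salem root of $X^4-X^3-X^2-X+1$ \cite{LT}. Nevertheless, Denjoy's theorem fails.

\begin{theorem}\label{thm:salem}
If $\lambda$ is a Salem number, there are a function $\psi$ of bounded variation, continuous on each $I_a$, and a point $x$ such that $\sum_{k\in\Z}\exp S_k\psi(x)<\infty$.
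\end{theorem}

With Lemma~\ref{lem:blow}, this completes the proof of Theorem~\ref{thm:main}(b). The function $\psi$ has two parts. The first makes the sums along towers grow linearly with the level, in the direction of an eigenvalue of modulus one. The second penalizes orbit points whose paths stay away from that of $x$ for a long time.

Choose $\iota$ such that $\beta=\iota(\lambda^{-1})$ has modulus one. It is not a root of unity. Put $w=\iota(\delta)$ and $c(e)=w(p_e)$. Passing to a power of $\sigma$, we assume that each $\sigma(a)$ contains every letter at least twice, and that $[0,\lambda^{-1}]$ contains no non-zero endpoint of an interval $I_a$ or $T_0I_a$.

\subsection{Acting on all levels with bounded variation}
Call a function $\rho$ \emph{admissible} if it is continuous, is affine on the floors of level one, vanishes at the endpoints of the $I_a$, and $\cS\rho$ is constant on each $I_a$. The next lemma is a Riesz product construction, in the spirit of Hal\'asz's work on discrepancy \cite{Hal}.

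\begin{lemma}\label{lem:riesz}
Let $(\rho_n)_{n\geqslant0}$ be real admissible functions with uniformly bounded slopes. There are positive functions $W_n$, constant on the floors of level $n$ and with $\cS^nW_n=1$, such that $\Phi=\sum_nW_n\cdot\rho_n\circ G^n$ converges uniformly to a continuous function of bounded variation. Moreover, uniformly in $n$,
\[\cS^n\Phi=\sum_{j<n}M^{n-1-j}\cS\rho_j+O(1).\]
\end{lemma}

\begin{proof}
Rescale $H$ so that $|\rho_n'|\leqslant H/2$. For an edge $e$ from $a$ to $b$, put $r_n(e)=(H_b+\rho_n'|_e)/(\lambda H_a)$. As $\cS\rho_n$ is constant on $I_a$, these numbers have sum $1$ over the edges from $a$. They are bounded away from $0$, hence also from $1$.

On the floor $e_n\cdots e_1$ put $W_n=r_0(e_1)\cdots r_{n-1}(e_n)$. Then $\cS^nW_n=1$ and $W_n$ decays geometrically. Each term of $\Phi$ is continuous, because $\rho_n$ vanishes at the endpoints of the $I_a$. By induction, the sum of the first $n$ terms has derivative
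\[\lambda^nW_n\cdot H\circ G^n-H\geqslant-\max H.\]
So $\Phi$ is the sum of a non-decreasing function and a linear one. Finally, $\cS^n$ sends the $j$-th term to $M^{n-1-j}\cS\rho_j$ if $j<n$, and to a function which is exponentially small in $j-n$ otherwise.
\end{proof}

\begin{lemma}\label{lem:inject}
Let $(z_n)_{n\geqslant0}$ be complex numbers with $z_{n+1}-\beta z_n$ bounded. There is a function $\psi_1$ of bounded variation, continuous on each $I_a$, with $\cS^n\psi_1=\Re(z_nw)+O(1)$.
\end{lemma}

\begin{proof}
The non-zero endpoints of the $I_a$ and the $T_0I_a$ are endpoints of floors of level one, and they lie in $\Q(\lambda)$. Let $g$ be continuous, affine on these floors, zero on $[0,\lambda^{-1}]$, and equal to $-\iota(t)$ at each of these endpoints $t$. Put $\rho=w+g\circ T_0-g$. At an endpoint $t$ of $I_a$, its limit is $\iota(\delta_a)-\iota(t+\delta_a)+\iota(t)=0$. It is affine on every floor, since $T_0$ maps a floor either onto a floor or into $[0,\lambda^{-1})$. Also $\cS\rho=\beta w$. So $\rho$ is admissible. Apply Lemma~\ref{lem:riesz} to $\rho_n=\Re((\beta^{-1}z_{n+1}-z_n)\rho)$, and put $\psi_1=\Re(z_0w)+\Phi$.
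\end{proof}

\subsection{Choice of the sequence and of the orbit}
We use Baker's theorem \cite[Theorem 3.1]{Bak} in the following form: there is $A$ such that $|\beta^k-1|\geqslant k^{-A}$ for all $k\geqslant2$.

\begin{lemma}\label{lem:steer}
There are $\kappa>0$ and a sequence with $|z_{n+1}-\beta z_n|\leqslant2$ and $|z_n|\to\infty$ such that, for large $n$, every non-empty factor $u$ with $|u|\leqslant n^\kappa$ satisfies $|\Re(z_nw(u))|\geqslant n^\kappa$.
\end{lemma}

\begin{proof}
We look for $z_n=\beta^n(n+iy_n)$ with $0\leqslant y_n\leqslant\sqrt n$ and $|y_{n+1}-y_n|\leqslant1$. Throughout, $n$ is large. Let $\mathcal V_n$ be the set of values $w(u)$ in the statement. Call $(n,v)$ \emph{critical} if $v\in\mathcal V_n$ and $|\Re(\beta^nv)|\leqslant2n^{-1/2}|v|$.

If $(n,v)$ and $(n',v)$ are critical and $n<n'$, then $|\beta^{2(n'-n)}-1|=O(n^{-1/2})$. Hence $n'-n>n^{5\varepsilon}$, for some $\varepsilon\in(0,1/10)$ depending only on $A$. Choose $\kappa\leqslant\varepsilon/3$ so small that $\#\mathcal V_{2n}\leqslant n^\varepsilon$ and $|v|\geqslant n^{-\varepsilon/3}$ on $\mathcal V_n$. The second bound is possible because $w(u)$ is a non-zero algebraic number with bounded denominator and with conjugates $O(|u|)$.

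For a non-critical pair, $|\Re(z_nv)|\geqslant\sqrt n\,|v|\geqslant n^\kappa$ whatever $y_n$ is. For a critical pair, $|\operatorname{Im}(\beta^nv)|\geqslant|v|/2$, so the required inequality excludes an interval of values of $y_n$ of length at most $4n^{2\varepsilon/3}$.

The window $[n,n+n^{5\varepsilon}]$ contains at most $n^\varepsilon$ critical pairs. So its second half contains a run of at least $2n^{3\varepsilon}$ consecutive times without any. From $n$ to the beginning of this run, let $y$ be a constant in $[0,n^{3\varepsilon}]$ outside the excluded intervals, whose total length is at most $n^{2\varepsilon}$. Start again at the end of the run, and interpolate linearly along the run.
\end{proof}

Fix this sequence and the corresponding $\psi_1$. Give an edge $e$, used as the $n$-th edge of an ascending path, the \emph{weight} $\Re(z_{n-1}c(e))$. By compactness, there is an ascending path $(e_n)$ such that each $e_n\cdots e_1$ has maximal weight among the paths of length $n$ from $a_n$. Each of its finite segments then has maximal weight among the paths with the same length, origin and end.

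\begin{lemma}\label{lem:interior}
There is $j$ such that, for large $n$, the floors $e_{n+1},\dots,e_{n+j}$ are not all bottom floors, not all top floors, not all leftmost in the intervals $I_b$ containing them, and not all rightmost.
\end{lemma}

\begin{proof}
In each of the four cases, the segment is periodic with period at most $d$ after removing at most $d$ edges. Since $z_{n+i}=\beta^iz_n+O(i)$ and $\beta$ is not a root of unity, its weight is $O(|z_n|+j^2)$.

Now take two edges $e,e'$ from a letter $a$ to itself. By \eqref{eq:sep}, $c(e)\ne c(e')$. Form a path with the same origin and end as the segment which, apart from its first and last edges, always uses the better of $e$ and $e'$. Its weight is
\[
\tfrac12\sum_{i<j}\big|\Re\big(\beta^iz_n(c(e)-c(e'))\big)\big|+O(|z_n|+j^2).
\]
The sum is at least a positive constant times $j|z_n|$. Taking $j$ large, and then $n$ large, contradicts maximality.
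\end{proof}

Let $x$ be the point with path $(e_n)$. By the lemma, its class is its whole orbit. For $x'$ in this orbit, we write $(e_n')$ and $(a_n')$ for the edges and letters of its path.

\begin{lemma}\label{lem:penalty}
There is a continuous function $\psi_2$ of bounded variation such that, for all $x'$ in the orbit of $x$,
\[\psi_2[x,x']\leqslant O(1)-\#\{n\equiv j \bmod 2j:\ a'_n\neq a_n\}.\]
\end{lemma}

\begin{proof}
Let $n$ be a large multiple of $2j$. Let $F\supset F'$ be the floors of levels $j$ and $2j$ containing $G^nx$. By Lemma~\ref{lem:interior}, $F$ is neither the top nor the bottom of its tower, and $F'$ touches neither end of $F$.

Let $g_n$ be continuous and affine on the floors of level $2j$, equal to $1$ at the endpoints of $F'$ and $T_0F'$, and equal to $0$ at all other endpoints. It vanishes outside the interiors of $F$ and $T_0F$. So $g_n\circ T_0-g_n$ is admissible for $\sigma^{2j}$. For the finitely many other multiples $n$ of $2j$, put $g_n=0$. Lemma~\ref{lem:riesz}, applied to $\sigma^{2j}$, gives a continuous function of bounded variation
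\[\psi_2=\sum_{n\in2j\mathbb N}W_n\cdot(g_n\circ T_0-g_n)\circ G^n,\]
where $W_n$ is constant on the floors of level $n$ and has sum $1$ along each tower.

Let $Y_n(t)\in[0,1]$ be the sum of $W_n$ over the floors below $t$ in its tower of level $n$. Put
\[U_n=(1-Y_n)\cdot g_n\circ G^n+Y_n\cdot g_n\circ T_0\circ G^n.\]
The $n$-th term of $\psi_2$ equals $U_n\circ T_0-U_n$, also on top floors. Hence $\psi_2[x,x']=\sum_n(U_n(x')-U_n(x))$. For large $n$ we have $U_n\leqslant1=U_n(x)$. If $a'_{n+j}\neq a_{n+j}$, then $G^nx'$ is not in the tower of $F$, so $U_n(x')=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:salem}}
Let $x'$ be in the orbit of $x$. Cut the two ascending paths at level $0$ and at all the levels where $a'_n=a_n$. Call \emph{loops} the finitely many pieces on which they differ. A loop joins a level $m$ to a level $m+L$. Its \emph{gap} is the weight of the piece of $x$ minus the weight of the piece of $x'$, and it is non-negative.

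Since $z_{m+i}=\beta^iz_m+O(i)$, the gap equals $\pm\Re(z_mw(u))+O(L^2)$, where $u$ is a non-empty factor of length $O(\lambda^L)$. By Lemma~\ref{lem:steer}, there is $\kappa'>0$ such that, for large $m$,
\begin{equation}\label{eq:gap}
\text{gap}\geqslant m^\kappa/2\qquad\text{whenever }L\leqslant\kappa'\log m.
\end{equation}

We pass from $x$ to $x'$ by changing one loop at a time. Let $t,t'$ be the points before and after changing a loop from $m$ to $m+L$. They lie above the same base point in a tower of level $m+L$. The sum of $\psi_1$ from this base point to $t$ splits into two parts.
\begin{itemize}
\item Complete towers of the levels $m,\dots,m+L-1$. By Lemma~\ref{lem:inject}, they contribute the weight of the piece of path, up to $O(L)$.
\item The floors below $t$ in its tower of level $m$. These floors are disjoint and are the same for $t'$, so the two contributions differ by at most the variation of $\psi_1$.
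\end{itemize}
Therefore $\psi_1[t,t']\leqslant C_1L-\text{gap}$, for a constant $C_1$.

A loop of length $L$ contains at least $L/(2j)-2$ of the levels counted in Lemma~\ref{lem:penalty}. Put $J=2j(C_1+1)$ and $\psi=B(\psi_1+J\psi_2)$, with $B>0$. Then
\[
\psi[x,x']\leqslant O(B)+B\sum_{\text{loops}}(2J-L-\text{gap}).
\]
The point $x'$ is determined by its loops, and at most one loop starts at each level $m$. If $E$ is the number of edges, there are at most $E^L$ loops with given $m$ and $L$. So $\sum_{x'}\exp\psi[x,x']$ is at most a constant times $\prod_{m\geqslant0}(1+\varepsilon_m)$. Here, once $Ee^{-B}<1$, every $\varepsilon_m$ is finite, and \eqref{eq:gap} gives for large $m$
\[
\varepsilon_m\leqslant C_B\Big(e^{-Bm^\kappa/2}+(Ee^{-B})^{\kappa'\log m}\Big).
\]
This is summable when $B$ is large. \qed

\section{A Denjoy theorem on staircase surfaces}\label{sect:denjoy}

In this section we prove Theorem~\ref{thm:denjoy}. We compose an affine map which is hyperbolic on homology with a twist along a cylinder that fills the surface. The twist leaves the secondary eigenvalues unchanged, and it forces a Denjoy--Koksma inequality along every orbit. Such inequalities are a classical tool on the circle \cite{Her}, and have been used for periodic polygonal surfaces, for instance in \cite{CoG}.

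\subsection{The pseudo-Anosov map}
Let $N=2g-1$. Glue unit squares indexed by $\Z/N\Z$, so that the right neighbour of the square $i$ is $-i$ and its upper neighbour is $1-i$. Going right and then up sends $i$ to $i+1$. Hence the resulting surface $S$ has a single conical point and genus $g$. For the same reason, the direction $(1,1)$ has a single cylinder $\mathcal Z$. It fills $S$, and its core curve has holonomy $(N,N)$.

There are $g$ horizontal and $g$ vertical cylinders, of height $1$ and circumference $1$ or $2$. Twisting in the horizontal cylinders, in the vertical cylinders, and in $\mathcal Z$ gives affine maps $\varphi_1,\varphi_2,\varphi_3$ with derivatives
\[
\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\2&1\end{pmatrix},\qquad\begin{pmatrix}1+N&-N\\N&1-N\end{pmatrix}.
\]
Put $\varphi=\varphi_3^2\varphi_1\varphi_2$. Then
\[
D\varphi=\begin{pmatrix}5+6N&2+2N\\2+6N&1+2N\end{pmatrix}.
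\]
So $\varphi$ is pseudo-Anosov, and its expansion factor is the quadratic number $\lambda_0$ with $\lambda_0+\lambda_0^{-1}=8N+6$.

A power of $\varphi$ fixes all separatrices. Let $I$ be a segment of a contracting separatrix, starting at the conical point and admissible for the Rauzy--Veech induction. Let $T_0$ be the first return map to $I$ of the flow in the expanding direction. It is a self-similar IET on $2g$ intervals, and $M$ represents a power of $\varphi_*$ on $H_1(S,\R)$ \cite{Vee,Yoc}.

\begin{proof}[Proof of Theorem~\ref{thm:denjoy}(i)]
The horizontal and vertical core curves form a chain. Their $g\times g$ intersection matrix $\mathcal N$ is bidiagonal with ones on the diagonal, so these $2g$ curves are a basis of $H_1(S,\R)$. In this basis, $\varphi_1$ and $\varphi_2$ act by
\[
\begin{pmatrix}\mathrm{Id}&K_1\mathcal N\\0&\mathrm{Id}\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}\mathrm{Id}&0\\K_2\mathcal N^{t}&\mathrm{Id}\end{pmatrix},
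\]
where $K_1,K_2$ are positive diagonal matrices. For each eigenvalue $\mu$ of the product, $\mu+\mu^{-1}-2$ is an eigenvalue of $K_1\mathcal NK_2\mathcal N^t$, and is therefore positive. So $(\varphi_1\varphi_2)_*$ has $g$ eigenvalues in $(1,\infty)$ and $g$ in $(0,1)$.

Let $H^0$ be the kernel of the projection of $H_1(S,\R)$ to the homology of the square torus. Affine maps preserve $H^0$, and act on the quotient by their derivative. The core curve of $\mathcal Z$ is the full preimage of a closed curve of the torus, so it has zero intersection with $H^0$. Thus $\varphi_3$ acts trivially on $H^0$, and $\varphi_*=(\varphi_1\varphi_2)_*$ there. The two remaining eigenvalues of $\varphi_*$ are $\lambda_0^{\pm1}$.
\end{proof}

\subsection{Orbit segments of bounded discrepancy}
We identify $I$ with $[0,1)$. The \emph{discrepancy} of $k$ points is the supremum, over intervals $E$, of the difference in absolute value between $k|E|$ and the number of these points in $E$.

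\begin{lemma}\label{lem:disc}
Let $T$ be semi-conjugated to $T_0$, and let $x_k=h(T^ky)$. Along a sequence of integers $k$ with $|k|\to\infty$, the points $x_i$ with $i$ between $0$ and $k$ have bounded discrepancy.
\end{lemma}

\begin{proof}
Write $(N,N)=v^u+v^s$ along the eigendirections of $D\varphi$. Since $\det\big((1,1),D\varphi(1,1)\big)=-4$, we have
\[
|\det(v^u,v^s)|=\frac{4N^2}{\lambda_0-\lambda_0^{-1}}<\frac N2 .
\]
The segments which cross $\mathcal Z$ parallel to $I$ will be called \emph{rungs}. As $\mathcal Z$ has area $N$, the inequality says that $v^s$ is shorter than half a rung. A leaf of the expanding direction which turns once around $\mathcal Z$ moves by $\pm v^s$ along the rungs. So, from any point, the leaf makes a complete turn within $\overline{\mathcal Z}$ either forwards or backwards. An outgoing separatrix makes one forwards.

The same holds for each cylinder $\varphi^n(\mathcal Z)$, whose rungs are $\lambda_0^n$ times shorter. The boundary of this cylinder cuts $I$ into rungs, all of the same length, and at most one shorter piece. A complete turn meets each rung once. Its intersections with $I$ therefore have discrepancy bounded by an absolute constant, and their number tends to infinity with $n$.

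If the $x_k$ are the successive intersections of $I$ with a regular leaf, we take the turns starting at $x_0$. Otherwise, for large $k$, they are the successive intersections with an outgoing separatrix, and we take the first turns of this separatrix. This changes a bounded number of points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:denjoy}(ii)]
Let $\psi=\log DT$, and suppose that $J$ is wandering. Then $\sum_{k\in\Z}\int_JDT^k\leqslant1$. So for some $y\in J$ the Birkhoff sums $S_k\psi(y)$, taken under $T$, tend to $-\infty$ as $k\to\pm\infty$.

Let $\bar\psi=\int\psi\,dh$. By Koksma's inequality for the measure $dh$, the quantity $|S_k\psi(y)-k\bar\psi|$ is at most the variation of $\psi$ times the discrepancy of the corresponding points $h(T^iy)$. By equidistribution, $S_k\psi(y)/k\to\bar\psi$ in both directions, which forces $\bar\psi=0$. Lemma~\ref{lem:disc} now shows that $S_k\psi(y)$ is bounded along a sequence with $|k|\to\infty$, a contradiction.
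\end{proof}

\section{Remaining questions}

Theorems~\ref{thm:main} and~\ref{thm:denjoy} leave two cases undecided.

\subsection{What about two derivatives for Salem numbers?}
The function of Theorem~\ref{thm:salem} is built from a Riesz product, and the construction does not give a $\mathcal C^2$ map. We do not know whether a $\mathcal C^2$ example exists under the hypotheses of Proposition~\ref{prop:noaffine} when $\lambda$ is a Salem number.

\subsection{What about the other quadratic expansion factors?}
Theorem~\ref{thm:denjoy} shows that neither the genus nor the number of expanding eigenvalues guarantees a smooth example. We do not classify the self-similar IET with quadratic $\lambda$ for which Denjoy's theorem holds. The proof in Section~\ref{sect:denjoy} gives a sufficient condition, namely the conclusion of Lemma~\ref{lem:disc}, and it would be interesting to know whether this condition is also necessary.

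\end{document}
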